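\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem*{Theo*}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Le}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Theo]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\jsc}{sc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\rb}{\mathrm{b}}
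\newcommand{\rK}{\mathrm{K}}

\title{Switching in the free-fermion eight-vertex model: two factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give short proofs of Melotti's switching symmetry of the
  free-fermion eight-vertex model, in all its forms. For partition
  functions, order-disorder variables and couplings, it follows from
  the addition formulas for sine and cosine and one character sum. For
  inverse Kasteleyn matrices and characteristic polynomials, it follows
  from one product of $2\times2$ block matrices. The two factorizations
  also give the $Z$-invariant Gibbs measure on lozenge graphs, without
  toric approximations.
\end{abstract}

\tableofcontents

\section{Introduction}

The eight-vertex model, or 8V-model, of Sutherland \cite{Sutherland} and
Fan and Wu \cite{FanWu} is a random even subgraph of a four-valent
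graph, with local weights $A,B,C,D$. Under the \emph{free-fermion}
condition $A^2+B^2=C^2+D^2$ it can be expressed through dimers
\cite{FanWu,HsueLinWu}. The dimer graph is bipartite in the six-vertex
(6V) case $D=0$ \cite{WuLin}, but not in general. Melotti \cite{Melotti}
found a ``switching'' symmetry that reduces the general case to the
bipartite one. The purpose of this paper is to prove that symmetry by
two direct computations.

The model lives on the dual of a quadrangulation $\QQ$, whose set of
faces is $\FF$. Following \cite{Melotti}, we parametrize the weights by
two functions $\alpha,\beta:\FF\to\R$:
\begin{equation}
  \label{eq:weights}
  A=\sin\alpha+\sin\beta,\quad B=\cos\alpha+\cos\beta,\quad
  C=1+\cos(\beta-\alpha),\quad D=\sin(\beta-\alpha).
\end{equation}
The 6V case is $\alpha=\beta$. Let $\ZZ_{\alpha,\beta}$ be the partition
function and $c_{\alpha,\beta}=\prod_{f\in\FF}C(f)$. Switching consists
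in taking two models and exchanging their second parameters. The main
theorem is the following; its version with order and disorder variables
is Theorem~\ref{theo:corr}.

\begin{Theo}[{\cite[Theorems 1 and 3]{Melotti}}]
  \label{theo:main}
  On a quadrangulation of the sphere, all functions
  $\alpha,\beta,\alpha',\beta':\FF\to(0,\frac\pi2)$ satisfy
  \[
    \frac{\ZZ_{\alpha,\beta}}{\sqrt{c_{\alpha,\beta}}}\,
    \frac{\ZZ_{\alpha',\beta'}}{\sqrt{c_{\alpha',\beta'}}}
    =
    \frac{\ZZ_{\alpha,\beta'}}{\sqrt{c_{\alpha,\beta'}}}\,
    \frac{\ZZ_{\alpha',\beta}}{\sqrt{c_{\alpha',\beta}}}.
  \]
  If moreover $\max(\alpha,\alpha')\le\min(\beta,\beta')$, then for
  independent Boltzmann configurations with the indicated parameters,
  the symmetric differences
  $\tau_{\alpha,\beta}\oplus\tau_{\alpha',\beta'}$ and
  $\tau_{\alpha,\beta'}\oplus\tau_{\alpha',\beta}$ have the same law.
\end{Theo}

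The proof in \cite{Melotti} extends Dubédat's argument for
$\alpha=\beta$ \cite{Dubedat}. It maps a pair of Ising models to an
8V-model, changes the sign of $D$, applies Wu's duality \cite{Wu},
changes the sign of $D$ again, and follows the order and disorder lines
through these four steps. The outcome is a product of two Ising
correlators. (On the square lattice, such decompositions go back to
Baxter \cite{Baxter}.) We obtain the product in one step: we expand the
weights \eqref{eq:weights} in half-angles and carry out the sum over
configurations.

The encoding of configurations by pairs of binary vectors, and the use
of characters to identify a law, are taken from
\cite[Appendix A]{Melotti}. The summation itself is a finite version of
a familiar fact of time-frequency analysis: a short-time Fourier
transform, summed over a critical lattice, is a product of two Zak
transforms (see \cite[Chapter 8]{Grochenig} for this theory). The two
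factors are overlaps of a product state with a toric code state, as in
\cite{VDB}.

\medskip

The second form of the symmetry concerns the Kasteleyn matrix
$K_{\alpha,\beta}$ and, on the torus, its characteristic polynomial
$P^{8V}_{\alpha,\beta}$. These objects, the involution $T$ and the
bipartite polynomial $P^{6V}_\alpha$ are defined in
Section~\ref{sec:kast}. The matrix $K_{\alpha,\beta}$ exists when $C$
vanishes nowhere; the pair $(\alpha,\beta)$ is then called
\emph{standard}.

\begin{Theo}[{\cite[Theorems 4 and 5, Corollary 29]{Melotti}}]
  \label{theo:kast}
  Let $\alpha,\beta,\alpha',\beta':\FF\to\R$ be such that the four pairs
  below are standard.
  \begin{enumerate}
  \item On the sphere or the plane, if $K_{\alpha,\beta'}^{-1}$ and
    $K_{\alpha',\beta}^{-1}$ are inverses of $K_{\alpha,\beta'}$ and
    $K_{\alpha',\beta}$, then
    \begin{equation}
      \label{eq:inv}
      \tfrac12\left((I+T)K_{\alpha,\beta'}^{-1}+(I-T)K_{\alpha',\beta}^{-1}\right)
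    \end{equation}
    is an inverse of $K_{\alpha,\beta}$. On the torus the same is true
    of the twisted matrices $K(z,w)$.
  \item On the torus,
    $c_{\alpha,\beta}P^{8V}_{\alpha,\beta}=\kappa\,2^{|\FF|}P^{6V}_\alpha P^{6V}_\beta$,
    where $\kappa$ is a constant of modulus one independent of
    $\alpha,\beta$. Hence
    \[
      c_{\alpha,\beta}\,c_{\alpha',\beta'}\,P^{8V}_{\alpha,\beta}P^{8V}_{\alpha',\beta'}
      =c_{\alpha,\beta'}\,c_{\alpha',\beta}\,P^{8V}_{\alpha,\beta'}P^{8V}_{\alpha',\beta}.
    \]
  \end{enumerate}
\end{Theo}

In \cite{Melotti}, formula \eqref{eq:inv} is verified entry by entry
from eight quadratic relations between the weights. The polynomial
identity then requires a commutator formula and a determinant of twice
the size, and the factorization requires a symmetry of $P^{6V}$ and a
square root. Here all three statements are read off from
Proposition~\ref{prop:block}, which block-diagonalizes
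$K_{\alpha,\beta}$ by local row and column operations. Behind that
proposition is the classical algebra of a pair of projections
\cite{ASS}: up to the signs of its rows, $K_{\alpha,\beta}$ is a sum of
two involutions.

\medskip

The main application of switching is the construction of a Gibbs measure
for the $Z$-invariant weights on a lozenge graph. These weights depend
on two elliptic moduli $k,l$. Formula \eqref{eq:inv} turns the local
inverses of Boutillier, de Tilière and Raschel \cite{BdTR} into a local
matrix $K^{-1}_{k,l}$, see Section~\ref{sec:zinv}. For a set $S$ of
edges of $\QQ$, let $V(S)$ be the corresponding set of $2|S|$ indices of
this matrix.

\begin{Theo}[{\cite[Theorem 6]{Melotti}}]
  \label{theo:gibbs}
  Let $\QQ$ be a lozenge graph and $0\le k<l<1$. Exactly one probability
  measure $\mathcal P$ on 8V-configurations satisfies
  \begin{equation}
    \label{eq:gibbs}
    \mathcal P(S\subset\tau)=\sqrt{\det\big(K_{k,l}^{-1}\big)_{V(S)}}
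  \end{equation}
  for all finite $S$. It is a Gibbs measure. If $\QQ$ is
  $\Z^2$-periodic, it is translation invariant and ergodic.
\end{Theo}

The argument of \cite{Melotti} goes through tori, with four Pfaffians of
a non-planar graph and a separate estimate for the singular one. We use
spheres instead. There the entries of the inverse are bounded for a
probabilistic reason, and compactness gives their convergence.

The proofs of Theorems~\ref{theo:main} and~\ref{theo:kast} use nothing
beyond the duality between cuts and cycles of a plane graph. The proof
of Theorem~\ref{theo:gibbs} also uses Kasteleyn's theorem for planar
bipartite graphs, the bipartite inverse of \cite{BdTR}, and an embedding
result of de Tilière \cite{dT}; each is stated where it is needed. From
\cite{Melotti} we use only definitions and conventions, and we refer to
the numbering of its arXiv version.

\subsection*{Outline of the paper}

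Section~\ref{sec:def} contains the definitions.
Theorem~\ref{theo:main} and its version for correlators are proved in
Section~\ref{sec:coupl}. Theorem~\ref{theo:kast} is proved in
Section~\ref{sec:kast}, independently of Section~\ref{sec:coupl}.
Section~\ref{sec:zinv} combines the two factorizations to prove
Theorem~\ref{theo:gibbs}.

\section{Definitions}
\label{sec:def}

A \emph{quadrangulation} $\QQ$ is a connected, locally finite, bipartite
graph embedded in the sphere, the torus or the plane, whose faces are
discs bounded by $4$-cycles. We write $\BB$, $\WW$, $\EE$, $\FF$ for its
black vertices, white vertices, edges and faces. The black diagonals of
the faces form a graph $G^\BB$, and the white diagonals form its dual
$G^\WW$. The edges of both are identified with $\FF$.

\subsection{Eight-vertex model}

We identify each edge with its dual edge. An \emph{8V-configuration} is
then a set $\tau\subset\EE$ that contains an even number of sides of
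each face. The weight of a face is
\begin{itemize}
\item $A$ if $\tau$ contains exactly two sides and they meet at a white vertex;
\item $B$ if $\tau$ contains exactly two sides and they meet at a black vertex;
\item $C$ if $\tau$ contains no side or all four;
\item $D$ if $\tau$ contains exactly two sides and they are opposite.
\end{itemize}
For finite $\QQ$, the weight of $\tau$ is the product of the weights of
the faces, and $\ZZ_{\alpha,\beta}$ is the sum of these products. If
$0<\alpha\le\beta<\frac\pi2$, the weights are nonnegative and define the
Boltzmann measure $\PP_{\alpha,\beta}$, with expectation
$\Ex_{\alpha,\beta}$.

At each face we put $u=\frac{\alpha+\beta}2$ and
$v=\frac{\beta-\alpha}2$, so that \eqref{eq:weights} becomes
\begin{equation}
  \label{eq:half}
  (A,B,C,D)=2\cos v\;(\sin u,\ \cos u,\ \cos v,\ \sin v).
\end{equation}

\subsection{Order and disorder variables}

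Subsets of $\FF$ are viewed as vectors of $\Z_2^\FF$, with the usual dot
product. Given four such vectors $g,h,m,n$, modify the weights in two
stages:
\begin{enumerate}
\item change the signs of $B,D$ on $g$, and those of $A,D$ on $h$;
\item exchange $A\leftrightarrow C$, $B\leftrightarrow D$ on $m$, and
  $A\leftrightarrow D$, $B\leftrightarrow C$ on $n$.
\end{enumerate}
The \emph{correlator} $\langle g,h,m,n\rangle_{\alpha,\beta}$ is the
partition function of the modified weights. When $g,h,m,n$ are the
systems of paths $\gamma_{B_0},\gamma_{W_0},\gamma_{B_1},\gamma_{W_1}$,
this is the mixed correlator
$\langle\sigma(B_0)\sigma(W_0)\mu(B_1)\mu(W_1)\rangle$ of
\cite[Definition 9]{Melotti}. In particular
$\langle0,0,0,0\rangle_{\alpha,\beta}=\ZZ_{\alpha,\beta}$.

\section{Couplings of 8V-models}
\label{sec:coupl}

In this section $\QQ$ is a quadrangulation of the sphere.

\subsection{Factorization of correlators}

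Let $H\subset\Z_2^\FF$ be the cycle space of $G^\BB$. By planar duality
it is the cut space of $G^\WW$. Its orthogonal $H^\perp$ is the cut
space of $G^\BB$, and has $2^{|\BB|-1}$ elements.

Each configuration $\tau$ is the set of disagreeing edges of a spin
configuration on $\BB\cup\WW$, unique up to a global flip. Let
$x\in H^\perp$ be the set of faces whose two black spins differ, and
$y\in H$ the set of faces whose two white spins differ. The map
$\tau\mapsto(x,y)$ is linear and onto $H^\perp\times H$, with kernel
$\{\emptyset,\EE\}$. The weight of a face $f$ is $C,A,B,D$ when
$(x_f,y_f)$ is $(0,0),(0,1),(1,0),(1,1)$ respectively. This rule defines
a product weight $X(x,y)$ for all $x,y\in\Z_2^\FF$, and the definition
of correlators reads
\begin{equation}
  \label{eq:sum}
  \langle g,h,m,n\rangle_{\alpha,\beta}
  =2\sum_{x\in n+H^\perp}\ \sum_{y\in m+H}(-1)^{g\cdot x+h\cdot y}X(x,y).
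\end{equation}
For $s,g,h\in\Z_2^\FF$, define
\[
  p_\alpha(s)=\prod_{f\notin s}\cos\frac{\alpha(f)}2\prod_{f\in s}\sin\frac{\alpha(f)}2,
  \qquad
  \Phi_\alpha(g,h)=\sum_{r\in H}(-1)^{h\cdot r}p_\alpha(g+r).
\]
The function $\Phi_\alpha$ is the high-temperature expansion of an Ising
correlator, but we shall not need this.

\begin{Prop}
  \label{prop:fact}
  Let $\alpha,\beta:\FF\to\R$ and $\lambda=\prod_f2\cos v(f)$. Then
  \[
    \langle g,h,m,n\rangle_{\alpha,\beta}
    =2^{|\BB|}\lambda\,(-1)^{h\cdot m}\,\Phi_\alpha(g,h+n)\,\Phi_\beta(g+m,h).
  \]
\end{Prop}

\begin{proof}
  By \eqref{eq:half}, the weight of a face is $2\cos v$ times
  \[
    \cos\tfrac\alpha2\cos\tfrac\beta2+(-1)^{x_f}\sin\tfrac\alpha2\sin\tfrac\beta2
    \quad\text{if }y_f=0,
    \qquad
    \cos\tfrac\alpha2\sin\tfrac\beta2+(-1)^{x_f}\sin\tfrac\alpha2\cos\tfrac\beta2
    \quad\text{if }y_f=1.
  \]
  Expanding the product over faces gives
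  \[
    X(x,y)=\lambda\sum_{s\in\Z_2^\FF}(-1)^{x\cdot s}\,p_\alpha(s)\,p_\beta(s+y).
  \]
  Insert this in \eqref{eq:sum}. The sum of $(-1)^{x\cdot(g+s)}$ over
  $x\in n+H^\perp$ vanishes unless $s=g+r$ with $r\in H$, and then it
  equals $2^{|\BB|-1}(-1)^{n\cdot r}$. For fixed $r$, write $y=m+r+r'$
  with $r'\in H$. We obtain
  \[
    2^{|\BB|}\lambda\sum_{r,r'\in H}(-1)^{n\cdot r+h\cdot(m+r+r')}\,
    p_\alpha(g+r)\,p_\beta(g+m+r'),
  \]
  which is the stated product.
\end{proof}

\subsection{Switching}

\begin{Theo}[{\cite[Theorem 15]{Melotti}}]
  \label{theo:corr}
  Let $\alpha,\beta,\alpha',\beta':\FF\to(0,\frac\pi2)$ and
  $g,h,m,n,g',h',m',n'\in\Z_2^\FF$. Put $\bar g=g+g'$ and
  $\bar h=h+h'$. Then
  \[
    \frac{\langle g,h,m,n\rangle_{\alpha,\beta}\,
      \langle g',h',m',n'\rangle_{\alpha',\beta'}}
    {\sqrt{c_{\alpha,\beta}\,c_{\alpha',\beta'}}}
    =(-1)^{\bar g\cdot\bar h}\,
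    \frac{\langle g,h',\bar g+m',\bar h+n\rangle_{\alpha,\beta'}\,
      \langle g',h,\bar g+m,\bar h+n'\rangle_{\alpha',\beta}}
    {\sqrt{c_{\alpha,\beta'}\,c_{\alpha',\beta}}}.
  \]
\end{Theo}

\begin{proof}
  Since $C=2\cos^2v$ and $\cos v>0$, we have
  $\lambda=2^{|\FF|/2}\sqrt{c_{\alpha,\beta}}$. By
  Proposition~\ref{prop:fact}, both sides equal
  \[
    2^{2|\BB|+|\FF|}(-1)^{h\cdot m+h'\cdot m'}\,
    \Phi_\alpha(g,h+n)\,\Phi_\beta(g+m,h)\,
    \Phi_{\alpha'}(g',h'+n')\,\Phi_{\beta'}(g'+m',h').\qedhere
  \]
\end{proof}

\begin{Rk}
  The factor $(-1)^{\bar g\cdot\bar h}$ is not written in
  \cite{Melotti}, where correlators are attached to the endpoints of the
  paths and are canonical only up to sign. It is needed once the paths
  are fixed. It equals $1$ when the two correlators on the left have the
  same order lines.
\end{Rk}

For $S\subset\EE$, let $\eta_S(\tau)=(-1)^{|S\cap\tau|}$.

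\begin{Cor}
  \label{cor:psi}
  For each $S\subset\EE$ there is a real-analytic function $\psi_S$ on
  $(0,\frac\pi2)^\FF$ such that
  \[
    \Ex_{\alpha,\beta}[\eta_S]=\psi_S(\alpha)\,\psi_S(\beta)
    \qquad\text{whenever }0<\alpha\le\beta<\tfrac\pi2 .
  \]
\end{Cor}

\begin{proof}
  If $|S|$ is odd, take $\psi_S=0$: complementing $\tau$ preserves its
  weight and changes the sign of $\eta_S$. If $|S|$ is even, the linear
  form $|S\cap\tau|\bmod2$ vanishes at $\tau=\EE$, so it can be written
  $g\cdot x+h\cdot y$. Then
  $\Ex_{\alpha,\beta}[\eta_S]=\langle g,h,0,0\rangle_{\alpha,\beta}/\ZZ_{\alpha,\beta}$,
  and we take $\psi_S(\alpha)=\Phi_\alpha(g,h)/\Phi_\alpha(0,0)$. The
  denominator is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  The first statement is Theorem~\ref{theo:corr} with all vectors equal
  to zero. For the second, $\eta_S$ has expectation
  $\psi_S(\alpha)\psi_S(\beta)\psi_S(\alpha')\psi_S(\beta')$ under both
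  laws. The functions $\eta_S$ span all functions of $\tau$, so the laws
  are equal.
\end{proof}

\section{Kasteleyn matrices}
\label{sec:kast}

\subsection{The decorated graph}

We recall the graph $G^T$ of Hsue, Lin and Wu \cite{HsueLinWu}. In each
face, number the sides $e_1,\dots,e_4$ counterclockwise so that $e_1$
and $e_2$ meet at a black vertex. Place a vertex $\rx_j$ next to $e_j$,
and join these four vertices by a complete graph. Call $\rx_1,\rx_3$
white and $\rx_2,\rx_4$ black. Every $e\in\EE$ then has a white vertex
$\rw_e$ on one side and a black vertex $\rb_e$ on the other. These are
joined by an edge, the \emph{leg} of $e$. We set
$V(S)=\{\rw_e,\rb_e:e\in S\}$.

Matrices indexed by the vertices of $G^T$ are written in blocks, white
vertices first. Let $t$ be a matrix with white rows and black columns
whose nonzero entries are exactly the $t[\rw_e,\rb_e]$. Let
$J=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$, so that
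$J^2=-1$. For a standard pair $(\alpha,\beta)$, define
\begin{equation}
  \label{eq:K}
  K_{\alpha,\beta}=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}
  +\bigoplus_{f\in\FF}\frac1C\begin{pmatrix}DJ&B+AJ\\-B+AJ&DJ\end{pmatrix},
  \qquad
  T=\begin{pmatrix}0&t\\t^{-1}&0\end{pmatrix},
\end{equation}
where the block of a face is indexed by $\rx_1,\rx_3;\rx_2,\rx_4$. The
skew-hermitian matrix of \cite{Melotti} is the case
$t[\rw_e,\rb_e]=-e^{i\phi_e}$, for certain angles $\phi_e$. The values
of $t$ play no role in this section. On the plane, an \emph{inverse} of
$K$ means, as in \cite{Melotti}, a matrix $G$ with $KG=I$.

The white-black block of $K_{\alpha,\alpha}$ is
\[
  L_\alpha=t+R_\alpha,\qquad\text{where}\quad
  R_\alpha=\bigoplus_{f\in\FF}e^{\alpha(f)J}.
\]
It is the Kasteleyn matrix of the bipartite dimer model associated with
the 6V-model \cite{WuLin}.

On the torus, two cycles of $G^\BB$ winding in the two directions are
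fixed. The matrices $K_{\alpha,\beta}(z,w)$ and $L_\alpha(z,w)$ are
obtained by multiplying the entries of the edges that cross these cycles
by $z^{\pm1}$ and $w^{\pm1}$, according to the direction of crossing.
Their determinants are $P^{8V}_{\alpha,\beta}(z,w)$ and
$P^{6V}_\alpha(z,w)$. A real skew-symmetric matrix is sometimes used in
place of \eqref{eq:K}; Remark~\ref{rk:real} covers that convention.

\subsection{Block factorization}

\begin{Prop}
  \label{prop:block}
  For every standard pair $(\alpha,\beta)$ and every $t$,
  \begin{equation}
    \label{eq:block}
    \begin{pmatrix}I&-R_\alpha\\I&R_\beta\end{pmatrix}K_{\alpha,\beta}
    =\begin{pmatrix}L_\alpha&0\\0&L_\beta\end{pmatrix}
    \begin{pmatrix}t^{-1}&I\\-t^{-1}&I\end{pmatrix}.
  \end{equation}
  The leftmost matrix is a direct sum over faces of $4\times4$ blocks of
  determinant $2C$.
\end{Prop}

\begin{proof}
  At one face, use \eqref{eq:half}, $\alpha=u-v$, $\beta=u+v$ and
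  $e^{\pm vJ}=\cos v\pm J\sin v$ to compute
  \[
    \begin{pmatrix}1&-e^{\alpha J}\\1&e^{\beta J}\end{pmatrix}
    \frac1{\cos v}\begin{pmatrix}J\sin v&e^{uJ}\\-e^{-uJ}&J\sin v\end{pmatrix}
    =\begin{pmatrix}1&e^{\alpha J}\\-1&e^{\beta J}\end{pmatrix}.
  \]
  Adding the contribution of the legs, the left-hand side of
  \eqref{eq:block} is
  \[
    \begin{pmatrix}I&R_\alpha\\-I&R_\beta\end{pmatrix}
    +\begin{pmatrix}R_\alpha t^{-1}&t\\-R_\beta t^{-1}&t\end{pmatrix}
    =\begin{pmatrix}L_\alpha t^{-1}&L_\alpha\\-L_\beta t^{-1}&L_\beta\end{pmatrix}.
  \]
  The determinant at a face is
  $\det(e^{\alpha J}+e^{\beta J})=\det(2\cos v\,e^{uJ})=4\cos^2v=2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:kast}]
  The leftmost matrix in \eqref{eq:block} is invertible, face by face.
  The two block rows of the rightmost matrix are the black rows of $I+T$
  and of $I-T$. Denoting black rows by a subscript $\bullet$, we see
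  that $K_{\alpha,\beta}G=I$ if and only if
  \[
    L_\alpha\,\big((I+T)G\big)_\bullet=\begin{pmatrix}I&-R_\alpha\end{pmatrix}
    \qquad\text{and}\qquad
    L_\beta\,\big((I-T)G\big)_\bullet=\begin{pmatrix}I&R_\beta\end{pmatrix}.
  \]
  This is also valid on the plane, since every matrix other than $G$ has
  finitely many nonzero entries in each row. The first equation does not
  involve $\beta$, so $K^{-1}_{\alpha,\beta'}$ solves it. The second does
  not involve $\alpha$, so $K^{-1}_{\alpha',\beta}$ solves it. As
  $T^2=I$, the matrix $G$ of \eqref{eq:inv} satisfies
  $(I+T)G=(I+T)K^{-1}_{\alpha,\beta'}$ and
  $(I-T)G=(I-T)K^{-1}_{\alpha',\beta}$. It therefore solves both.

  For finite $\QQ$ there are $2|\FF|$ legs, and taking determinants in
  \eqref{eq:block} gives
  \[
    c_{\alpha,\beta}\det K_{\alpha,\beta}
    =\frac{2^{|\FF|}}{\det t}\,\det L_\alpha\,\det L_\beta .
  \]

  It remains to include $z$ and $w$. The black diagonal of a face
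  separates $\rx_1,\rx_4$ from $\rx_2,\rx_3$. So the twist conjugates the
  block of that face by a diagonal matrix, equal to $1$ at $\rx_1,\rx_4$
  and to a monomial in $z,w$ at $\rx_2,\rx_3$. Undoing all these
  conjugations brings $K_{\alpha,\beta}(z,w)$ and $T$ to the form
  \eqref{eq:K} with another $t$, independent of $\alpha,\beta$. It
  changes neither $\det t$ nor $\det L_\alpha(z,w)$, because each
  monomial occurs at one white and one black vertex. Both statements
  follow, with $\kappa=1/\det t$.
\end{proof}

\begin{Rk}
  \label{rk:real}
  In \cite{Melotti}, $P^{8V}$ is first defined from a real
  skew-symmetric matrix $\tilde K_{\alpha,\beta}$. It has weight $1$ on
  legs and weights $A/C,B/C,D/C$ in the same places as \eqref{eq:K}. Its
  signs come from an orientation in which each of the four triangles
  inside a face has an odd number of clockwise edges. The
  counterclockwise product of the signs around such a triangle is $-1$.
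  In \eqref{eq:K}, the corresponding product of phases is
  $1\cdot i\cdot i=-1$. In both matrices, the phases of the two
  directions of an edge have product $-1$. A diagonal conjugation makes
  the phases agree on $\rx_1\rx_2$, $\rx_1\rx_3$, $\rx_1\rx_4$, and the
  triangles through $\rx_1$ then force agreement on the other three
  edges. Thus $\tilde K_{\alpha,\beta}$ is conjugate to a matrix
  \eqref{eq:K} by a unitary diagonal matrix independent of
  $\alpha,\beta,z,w$, and the proof applies to it as well.
\end{Rk}

\section{$Z$-invariant regime}
\label{sec:zinv}

\subsection{Edge correlations on the sphere}

Let $\QQ$ be a quadrangulation of the sphere, and let
$t[\rw_e,\rb_e]=-e^{i\phi_e}$. Assume that
\begin{equation}
  \label{eq:flat}
  \sum_{e\ni b}\phi_e=\pi\ \text{ for all }b\in\BB,\qquad
  \sum_{e\ni w}\Big(\frac\pi2-\phi_e\Big)=\pi\ \text{ for all }w\in\WW
  \text{ except possibly one.}
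\end{equation}
The determinant formula below is usually derived from the Pfaffian of
the non-planar graph $G^T$ \cite[Proposition 22]{Melotti}. With the two
factorizations at hand, the planar bipartite theory is enough.

\begin{Theo*}[{\cite{Kasteleyn,Kenyon97,Kuperberg}}]
  Consider a finite connected bipartite plane graph with positive edge
  weights and at least one perfect matching. Let $L$ be its weighted
  white-black adjacency matrix, with each entry multiplied by a phase.
  Suppose that the alternating product of the phases around every
  bounded face of length $2d$ is $(-1)^{d+1}$. Then $L$ is invertible,
  and a random perfect matching contains the edges
  $\rw_1\rb_1,\dots,\rw_p\rb_p$ with probability
  $\prod_jL[\rw_j,\rb_j]\,\det\big(L^{-1}[\rb_i,\rw_j]\big)_{i,j}$.
\end{Theo*}

\begin{Prop}
  \label{prop:finite}
  Let $0<\alpha\le\beta<\frac\pi2$. Then $L_\alpha$ and $L_\beta$ are
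  invertible, the entries of their inverses have modulus at most $1$,
  and for every $S\subset\EE$,
  \[
    \PP_{\alpha,\beta}(S\subset\tau)=\sqrt{\det\big(K_{\alpha,\beta}^{-1}\big)_{V(S)}}.
  \]
\end{Prop}

\begin{proof}
  \emph{The 6V case.} Remove the diagonals $\rx_1\rx_3$ and $\rx_2\rx_4$
  from $G^T$, and give the remaining edges the weights $|L_\alpha|$.
  Once the legs are chosen, the ways of completing a matching inside a
  face have total weight $\sin\alpha$, $\cos\alpha$, $1$, $0$ for the
  types $A,B,C,D$. So the legs of a random matching have law
  $\PP_{\alpha,\alpha}$.

  The alternating product of the phases of $L_\alpha$ is $i^{-2}$ around
  a small square. Around a black vertex of $\QQ$ it is
  $\prod(-e^{i\phi_e})$, and around a white one it is
  $\prod(-e^{i\phi_e}/i)$. By \eqref{eq:flat} the theorem applies, with
  the exceptional white vertex in the outer face. Hence
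  $\PP_{\alpha,\alpha}(S\subset\tau)=\det(tL_\alpha^{-1})_S$, where $e$
  is identified with $\rw_e$. Put
  \[
    \Gamma_\alpha=2tL_\alpha^{-1}-I=(I-U)(I+U)^{-1},\qquad U=R_\alpha t^{-1}.
  \]
  Expanding $\eta_S=\prod_{e\in S}(1-2\cdot\mathbf 1_{e\in\tau})$ gives
  $\Ex_{\alpha,\alpha}[\eta_S]=\det(-\Gamma_\alpha)_S$.

  The alternating products around bounded faces are real. We can thus
  make $t$ and $R_\alpha$ real by multiplying rows and columns by phases
  independent of $\alpha$. This turns $U$ into a real orthogonal matrix,
  and conjugates $\Gamma_\alpha$ by a diagonal unitary matrix into a real
  skew-symmetric matrix $\tilde\Gamma_\alpha$. Therefore
  \begin{equation}
    \label{eq:square}
    \psi_S(\alpha)^2=\Ex_{\alpha,\alpha}[\eta_S]=\big(\Pf(\tilde\Gamma_\alpha)_S\big)^2.
  \end{equation}
  For $|S|=2$ this shows that the entries of $\Gamma_\alpha$ have modulus
  at most $1$. The same then holds for $L_\alpha^{-1}$, and likewise for
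  $L_\beta^{-1}$.

  \emph{The general case.} Two real-analytic functions on
  $(0,\frac\pi2)^\FF$ with equal squares are equal or opposite. So
  \eqref{eq:square} gives $\psi_S(\alpha)=\pm\Pf(\tilde\Gamma_\alpha)_S$,
  with a sign independent of $\alpha$. By Corollary~\ref{cor:psi}, and
  since odd sets contribute zero,
  \[
    \PP_{\alpha,\beta}(S\subset\tau)
    =2^{-|S|}\sum_{S'\subset S}\Pf(\tilde\Gamma_\alpha)_{S'}\Pf(\tilde\Gamma_\beta)_{S'}
    =\Pf\left[\frac12\begin{pmatrix}(\tilde\Gamma_\alpha)_S&I\\-I&-(\tilde\Gamma_\beta)_S\end{pmatrix}\right].
  \]
  The last equality is a standard expansion, with the two copies of $S$
  interleaved. Sort the pairings by the set $S\setminus S'$ of entries of
  $I$ that they use. Separating the two copies of $S'$ then costs a sign
  $(-1)^{|S'|/2}$, which cancels the one coming from
  $-\tilde\Gamma_\beta$.

  Finally, $tL_\alpha^{-1}=\frac12(I+\Gamma_\alpha)$ and
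  $tL_\alpha^{-1}R_\alpha=\frac12(I-\Gamma_\alpha)t$. Solving
  \eqref{eq:block} for $K^{-1}_{\alpha,\beta}$ therefore gives
  \[
    \Theta\,K_{\alpha,\beta}^{-1}
    =\frac12\begin{pmatrix}I+\Gamma_\alpha&(\Gamma_\alpha-I)t\\
      -I-\Gamma_\beta&(\Gamma_\beta-I)t\end{pmatrix}
    =\frac12\begin{pmatrix}\Gamma_\alpha&I\\-I&-\Gamma_\beta\end{pmatrix}\Theta,
    \qquad\text{where}\quad
    \Theta=\begin{pmatrix}I&t\\I&-t\end{pmatrix}.
  \]
  The matrix $\Theta$ is invertible and acts on each leg separately. So
  $\det(K^{-1}_{\alpha,\beta})_{V(S)}$ is the square of the Pfaffian
  above.
\end{proof}

\subsection{Lozenge graphs and the local inverse}

A \emph{lozenge graph} is a quadrangulation of the plane by
nondegenerate rhombi of side $1$. Let $\theta(f)$ be the half-angle of
$f$ at its black vertices. For $k\in[0,1)$, let $k'=\sqrt{1-k^2}$, and
let $\rK,\rK'$ be the complete elliptic integrals of moduli $k,k'$. Set
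$\alpha_k(f)=\am\big(\frac{2\rK}\pi\theta(f)\,|\,k\big)$. The
$Z$-invariant weights are those of $(\alpha,\beta)=(\alpha_k,\alpha_l)$,
and we use $k,l$ as indices in place of $\alpha,\beta$.

For $k<l$ we have $0<\alpha_k\le\alpha_l<\frac\pi2$. Indeed,
$\alpha_k(f)$ is the quantile of order $2\theta(f)/\pi$ of the density
$(1-k^2\sin^2s)^{-1/2}/\rK$ on $[0,\frac\pi2]$, and the ratio of the
density for $l$ to that for $k$ increases with $s$.

We take for $\phi_e$ the angle $\theta$ of the face containing $\rw_e$.
The sums in \eqref{eq:flat} are then half the total angle at a vertex,
so they equal $\pi$ at every vertex. The matrix $L_k$ is $i$ times the
entrywise conjugate of the Kasteleyn operator of
\cite[Section 5]{BdTR}. That paper defines a matrix $L_k^{-1}$ by
explicit integrals, of the form
\begin{equation}
  \label{eq:local}
  L_k^{-1}[\rb,\rw]=a\,\rK\,(k')^{\rho}\int_{-\pi\rK'/\rK}^{\pi\rK'/\rK}\
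  \prod_{j=1}^dF_j\Big(\frac\rK\pi(a_j+is)\,\Big|\,k\Big)\,\mathrm ds .
\end{equation}
Here $F_1,F_d\in\{\nc,\dc\}$, and the other $F_j$ are equal to $\jsc$.
These functions, the constants $a,\rho$ and the real numbers
$a_j\notin\pi+2\pi\Z$ do not depend on $k$. They are determined by the
rhombi along a path from $\rb$ to $\rw$; this is the \emph{locality} of
the formula. For $k=0$ the integral is over $\R$.

\begin{Theo*}[{\cite[Theorems 37 and 38]{BdTR}; \cite{Kenyon02} for $k=0$}]
  Suppose that the angles $\theta(f)$ are bounded away from $0$ and
  $\frac\pi2$. Then $L_k^{-1}$ is an inverse of $L_k$, and for $k>0$ it
  is the only one with bounded entries. If $\QQ$ is periodic, then
  $L_k^{-1}[\rb,\rw]\to0$ as $|\rb-\rw|\to\infty$.
\end{Theo*}

The matrix in Theorem~\ref{theo:gibbs} is defined by
\begin{equation}
  \label{eq:Kkl}
  K^{-1}_{k,l}=\tfrac12\left((I+T)K_{k,k}^{-1}+(I-T)K_{l,l}^{-1}\right),
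  \qquad
  K_{k,k}^{-1}=\begin{pmatrix}0&-(L_k^{-1})^*\\L_k^{-1}&0\end{pmatrix}.
\end{equation}

\begin{Le}
  \label{le:cont}
  As $k\to0$, each entry of $L_k^{-1}$ tends to that of $L_0^{-1}$.
\end{Le}

\begin{proof}
  Let $q=e^{-\pi\rK'/\rK}$, which tends to $0$, and
  $\zeta=(a_j+is)/2$. By the Fourier series
  \cite[16.23.7--16.23.9]{AS}, and up to factors tending to $1$, the
  functions $\nc$ and $\dc$ in \eqref{eq:local} equal
  $\sec\zeta+O(qe^{|s|/2})$, while $\jsc$ equals
  $\tan\zeta+O(q^2e^{|s|})$. These estimates are uniform on the range of
  integration, where $qe^{|s|}\le1$. The integrand thus converges
  pointwise and is $O(e^{-|s|})$, so dominated convergence applies.
\end{proof}

\subsection{Gibbs measure}

For a finite set $\Lambda\subset\EE$, let $X_\Lambda(\tau)$ be the
product of the weights of the faces with a side in $\Lambda$, an odd
face having weight $0$. A measure $\mathcal P$ on 8V-configurations is
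\emph{Gibbs} if its conditional law on $\Lambda$, given the rest, is
proportional to $X_\Lambda$. Equivalently,
\begin{equation}
  \label{eq:dlr}
  \mathcal P(\tau\cap\Lambda'=\tau_1)\,X_\Lambda(\tau_2)
  =\mathcal P(\tau\cap\Lambda'=\tau_2)\,X_\Lambda(\tau_1)
\end{equation}
whenever $\Lambda'$ is a finite set containing the sides of those faces
and $\tau_1,\tau_2\subset\Lambda'$ agree outside $\Lambda$. These
relations pass to weak limits, also when the weights vary and converge.

\begin{proof}[Proof of Theorem~\ref{theo:gibbs}]
  The probabilities of the events $\{S\subset\tau\}$ determine all
  cylinder probabilities, by inclusion-exclusion. This gives uniqueness.
  It also shows that measures converge weakly as soon as these
  probabilities converge.

  \emph{Bounded angles, $k>0$.} Choose simple cycles of $G^\BB$ whose
  interiors exhaust the plane. Keep the part of $G^\BB$ on or inside the
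  $N$-th cycle, together with the white vertices inside it, and put a
  single white vertex in the outer face. This defines a quadrangulation
  $\QQ_N$ of the sphere, which agrees with $\QQ$ inside the cycle. Its
  faces inherit their weights from $\QQ$, and its inner edges inherit
  their angles $\phi_e$. Each black vertex of the cycle has one edge to
  the outer vertex, and we choose $\phi_e$ on that edge so that
  \eqref{eq:flat} holds.

  By Proposition~\ref{prop:finite}, the entries of $L_{N,k}^{-1}$ are
  bounded by $1$. Any entrywise limit along a subsequence is a bounded
  two-sided inverse of $L_k$, so it is $L_k^{-1}$. Hence
  $L^{-1}_{N,k}\to L_k^{-1}$ entrywise, and likewise for $l$. By
  Theorem~\ref{theo:kast}, formula \eqref{eq:Kkl} also holds on $\QQ_N$,
  so $K^{-1}_{N,k,l}\to K^{-1}_{k,l}$. By Proposition~\ref{prop:finite}
  again, the Boltzmann measures on $\QQ_N$ converge to a measure
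  satisfying \eqref{eq:gibbs}. They satisfy each relation
  \eqref{eq:dlr} for large $N$, so the limit is Gibbs.

  \emph{Bounded angles, $k=0$.} Let $k\downarrow0$ in the measures just
  constructed, and apply Lemma~\ref{le:cont}.

  \emph{Arbitrary angles.} We use the argument of de Tilière, as does
  \cite{Melotti}. Every finite simply connected patch of a rhombus tiling
  is contained in a periodic rhombus tiling
  \cite[Proposition 4.1]{dT}, and a periodic tiling has bounded angles.
  Given a finite $\Lambda'\subset\EE$, take a patch large enough to
  contain the paths used in \eqref{eq:local} for $V(\Lambda')$. By
  locality, the right-hand sides of \eqref{eq:gibbs} for
  $S\subset\Lambda'$ are the same in $\QQ$ and in the periodic tiling.
  They therefore define a law on subsets of $\Lambda'$ that obeys the
  parity constraints and \eqref{eq:dlr}. These laws are consistent, and
  Kolmogorov's theorem gives $\mathcal P$.

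  \emph{Ergodicity.} Let $\QQ$ be periodic. By locality, $K^{-1}_{k,l}$
  is translation invariant, and hence so is $\mathcal P$. Fix finite sets
  $S,S'$ and let a period $\omega$ tend to infinity. The entries of
  $K^{-1}_{k,l}$ between $V(S)$ and $V(S'+\omega)$ tend to $0$, so
  \eqref{eq:gibbs} gives
  \[
    \mathcal P\big(S\cup(S'+\omega)\subset\tau\big)\longrightarrow
    \mathcal P(S\subset\tau)\,\mathcal P(S'\subset\tau).
  \]
  Thus $\mathcal P$ is mixing, and in particular ergodic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun.
\emph{Handbook of Mathematical Functions}.
National Bureau of Standards, 1964.

\bibitem{ASS}
J.~Avron, R.~Seiler and B.~Simon.
The index of a pair of projections.
\emph{J. Funct. Anal.} 120 (1994), 220--237.

\bibitem{Baxter}
R.~J. Baxter.
Free-fermion, checkerboard and $Z$-invariant lattice models in statistical mechanics.
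\emph{Proc. Roy. Soc. London A} 404 (1986), 1--33.

\bibitem{BdTR}
C.~Boutillier, B.~de~Tilière and K.~Raschel.
The $Z$-invariant Ising model via dimers.
\emph{Probab. Theory Related Fields} 174 (2019), 235--305. arXiv:1612.09082.

\bibitem{dT}
B.~de~Tilière.
Quadri-tilings of the plane.
\emph{Probab. Theory Related Fields} 137 (2007), 487--518. arXiv:math/0403324.

\bibitem{Dubedat}
J.~Dubédat.
Exact bosonization of the Ising model.
arXiv:1112.4399, 2011.

\bibitem{FanWu}
C.~Fan and F.~Y. Wu.
General lattice model of phase transitions.
\emph{Phys. Rev. B} 2 (1970), 723--733.

\bibitem{Grochenig}
K.~Gröchenig.
\emph{Foundations of Time-Frequency Analysis}.
Birkhäuser, 2001.

\bibitem{HsueLinWu}
C.~S. Hsue, K.~Y. Lin and F.~Y. Wu.
Staggered eight-vertex model.
\emph{Phys. Rev. B} 12 (1975), 429--437.

\bibitem{Kasteleyn}
P.~W. Kasteleyn.
Graph theory and crystal physics.
In \emph{Graph Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

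\bibitem{Kenyon97}
R.~Kenyon.
Local statistics of lattice dimers.
\emph{Ann. Inst. H. Poincaré Probab. Statist.} 33 (1997), 591--618.

\bibitem{Kenyon02}
R.~Kenyon.
The Laplacian and Dirac operators on critical planar graphs.
\emph{Invent. Math.} 150 (2002), 409--439.

\bibitem{Kuperberg}
G.~Kuperberg.
An exploration of the permanent-determinant method.
\emph{Electron. J. Combin.} 5 (1998), R46.

\bibitem{Melotti}
P.~Melotti.
The free-fermion eight-vertex model: couplings, bipartite dimers and $Z$-invariance.
\emph{Comm. Math. Phys.} 381 (2021), 33--82. arXiv:1811.02026.

\bibitem{Sutherland}
B.~Sutherland.
Two-dimensional hydrogen bonded crystals without the ice rule.
\emph{J. Math. Phys.} 11 (1970), 3183--3186.

\bibitem{VDB}
M.~Van~den~Nest, W.~Dür and H.~J. Briegel.
Classical spin models and the quantum-stabilizer formalism.
\emph{Phys. Rev. Lett.} 98 (2007), 117207.

\bibitem{Wu}
F.~Y. Wu.
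Exact solution of a model of an antiferroelectric transition.
\emph{Phys. Rev.} 183 (1969), 604--607.

\bibitem{WuLin}
F.~Y. Wu and K.~Y. Lin.
Staggered ice-rule vertex model: the Pfaffian solution.
\emph{Phys. Rev. B} 12 (1975), 419--428.

\end{thebibliography}

\end{document}
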